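\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\arccot}{arccot}

\title{The thirteen spheres problem by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We deduce that the kissing number of $\mathbb{R}^3$ equals 12 from a linear estimate for the area of a spherical triangle. The only numerical input is the value of $\arccos\frac13$.
\end{abstract}

\section{Introduction}

The \textit{kissing number} of $\mathbb{R}^d$ is the largest number of unit spheres that can touch one more unit sphere without overlapping. Whether it is 12 or 13 for $d=3$ was discussed by Newton and Gregory in 1694 and decided by Sch\"utte and van der Waerden \cite{sch53}. Leech \cite{lee56} outlined a shorter argument, which was worked out by Maehara \cite{mae07}. Other proofs appear in \cite{hsi01, bor03, ans04, mus06, bac08, gla23}. For $d>3$, the answer is known when $d=4$ \cite{mus08} and when $d=8,24$ \cite{lev79, odl79}.

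The shortest complete proof known to us is Glazyrin's \cite{gla23}. Like Musin's \cite{mus06}, it extends the Delsarte method. It uses a polynomial of degree nine found by computer, an analysis of up to three points moving in a cap, and a list of numerical inequalities for that polynomial. The proofs in \cite{lee56, mae07} estimate areas of spherical polygons and then exclude the planar graphs that survive these estimates. Our argument needs no computer, no deformation of configurations, and no analysis of graphs beyond Euler's formula.

Its plan is not new: we triangulate the sphere and show that the triangles around a vertex of degree at least six take up too much area. As far as we know, this plan is due to Hsiang \cite{hsi01}. Delaunay triangulations are also used by Anstreicher \cite{ans04}, and statement (ii) below, which we reprove, is a lemma of Fejes T\'oth \cite{fej43}. Our contribution is statement (iii). We split each angle at the vertex into two parts and discard the parts belonging to edges longer than $\pi/2$. After that, one linear estimate covers all triangles, including the obtuse ones.

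\begin{theorem}\cite{sch53}\label{thm:kiss}
Twelve non-overlapping unit spheres can touch a unit sphere in $\mathbb{R}^3$, and thirteen cannot.
\end{theorem}

We rely on three classical formulas: Girard's theorem, the law of cosines, and the Euler--Lagrange formula for the area.

\begin{proposition}\cite{tod86, eri90}\label{prop:trig}
Let $ABC$ be a triangle of area $S$ on the unit sphere $\mathbb{S}^2$. Put $x=\langle B,C\rangle$, $y=\langle A,C\rangle$, $z=\langle A,B\rangle$, and $D=|\det(A,B,C)|=\sqrt{1-x^2-y^2-z^2+2xyz}$. Then
$$S=\angle A+\angle B+\angle C-\pi,\qquad \cot\angle A=\frac{x-yz}{D},\qquad \cot\frac S2=\frac{1+x+y+z}{D}.$$
\end{proposition}

We call $\varphi_A=\frac12(\angle B+\angle C-\angle A)$ the \textit{base angle} at the side $BC$, and define $\varphi_B,\varphi_C$ in the same way. (It is the signed angle between $BC$ and the arc from $B$ to the circumcenter.) The triangle with vertices $-A,B,C$ has area $2\angle A-S=\pi-2\varphi_A$. Hence $|\varphi_A|<\pi/2$, and Proposition \ref{prop:trig} gives
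\begin{equation}\label{eq:base}
\angle A=\varphi_B+\varphi_C,\qquad S=2(\angle A+\varphi_A)-\pi,\qquad \tan\varphi_A=\frac{1+x-y-z}{D}.
\end{equation}

\section{A proof of Theorem \ref{thm:kiss} by hand}

Put $\alpha=\arccos\frac13=1.23095\ldots$ and $\beta=\frac12(\pi-\alpha)$, so that $\tan\alpha=2\sqrt2$ and $\tan\beta=\cot\frac\alpha2=\sqrt2$. Let $\Delta=3\alpha-\pi=0.5512\ldots$ be the area of the equilateral triangle with side $\pi/3$, and let
$$\ell(s)=\Delta+\tfrac25(\alpha-s).$$
We need three numerical comparisons:
\begin{equation}\label{eq:num}
\ell(0)<1.044<\pi/3,\qquad \ell(\beta)<0.662<\pi-2\alpha,\qquad 22.8\,\Delta>12.567>4\pi.
\end{equation}

Unit spheres touching $\mathbb{S}^2$ do not overlap exactly when their points of contact have pairwise inner products at most $1/2$. The twelve points obtained from $(\pm1,\pm1,0)/\sqrt2$ by permuting coordinates have this property. Suppose that a set $X\subset\mathbb{S}^2$ of $N\geq13$ points has it too. Adding points if necessary, we may assume that $X$ is maximal. Then every unit vector has inner product greater than $1/2$ with some point of $X$, so the convex hull $P$ of $X$ contains the closed ball of radius $1/2$ about the origin in its interior.

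Cut the faces of $P$ into triangles by diagonals and project them from the origin onto $\mathbb{S}^2$. By Euler's formula, the resulting triangulation has $2N-4\geq22$ triangles and $3N-6$ edges. Call an edge \textit{short} if its length is at most $\pi/2$. We will prove that every triangle $ABC$ of the triangulation has the following properties.
\begin{enumerate}
\item[(i)] $x,y,z\in[-\frac12,\frac12]$ and $\varphi_A<\alpha$. If $A'BC$ is the other triangle on the edge $BC$, then the two base angles at this edge satisfy $\varphi_A+\varphi_{A'}\geq0$.
\item[(ii)] $S\geq\Delta$.
\item[(iii)] $S\geq\ell(\sigma)$, where $\sigma$ is the sum of the base angles at those of the sides $AB$, $AC$ that are short.
\end{enumerate}

These statements imply the theorem. Since $2(3N-6)>5N$, some vertex $A$ belongs to $n\geq6$ triangles. Their angles at $A$ add up to $2\pi$. By \eqref{eq:base}, this is the sum of $\varphi+\varphi'$ over the edges at $A$, where $\varphi,\varphi'$ are the two base angles at an edge. By (i), each edge contributes a nonnegative amount, so keeping only the short edges we get $\sigma_1+\dots+\sigma_n\leq2\pi$. Applying (iii) to these $n$ triangles and (ii) to all others, we obtain
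$$4\pi\geq(2N-4)\Delta+\tfrac25(n\alpha-2\pi)\geq22\Delta+\tfrac25(6\alpha-2\pi)=22.8\,\Delta,$$
which contradicts \eqref{eq:num}.

\begin{proof}[Proof of \textup{(i)}]
Choose coordinates in which $B,C=(\cos h,\pm\sin h,0)$ with $\pi/6\leq h<\pi/2$, and $A=(a_1,a_2,a_3)$ with $a_3>0$. By \eqref{eq:base}, $\tan\varphi_A=(\cos h-a_1)/(a_3\sin h)$. So $A,B,C$ lie on the boundary of the half-space
$$\xi_1+\xi_3\sin h\tan\varphi_A\leq\cos h,$$
and this half-space contains $P$. In particular, it contains $A'=(a_1',a_2',-a_3')$, where $a_3'>0$. Therefore $\tan\varphi_{A'}=(\cos h-a_1')/(a_3'\sin h)\geq-\tan\varphi_A$; this is the usual Delaunay condition. The boundary plane is at distance more than $1/2$ from the origin, that is, $1+\sin^2h\tan^2\varphi_A<4\cos^2h$. It follows that $h<\pi/3$, so $x=\cos2h\in[-\frac12,\frac12]$, and likewise for $y,z$. As $h\geq\pi/6$, it also follows that $\tan^2\varphi_A<8$, so $\varphi_A<\alpha$.
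\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Since $x,y,z\leq1/2$,
\begin{equation}\label{eq:key}
\tan\varphi_A-2\cot\angle A=\frac{(1-2x)+(1-2y)(1-2z)}{2D}\geq0.
\end{equation}
Thus, if one of $\angle A$, $\varphi_A$ equals $s\in(0,\pi/2)$, the other is at least $\frac\pi2-\arctan(\frac12\tan s)$. By \eqref{eq:base},
\begin{equation}\label{eq:m}
S\geq m(s):=2s-2\arctan\left(\tfrac12\tan s\right)\quad\text{for every angle or base angle } s\in(0,\pi/2).
\end{equation}
The function $m$ is concave on $(0,\pi/2)$, because $m'(s)=2-4/(1+3\cos^2s)$ decreases. Also
$$m(\alpha/2)=m(\alpha)=\Delta,\qquad m(\beta)=\pi-2\alpha.$$
If all three angles are at least $\alpha$, then $S\geq3\alpha-\pi=\Delta$. Otherwise, let $\angle A<\alpha$. By \eqref{eq:key} and (i), $\cot\angle A<\sqrt2$, so $\angle A\in(\alpha/2,\alpha)$ and $S\geq m(\angle A)\geq\Delta$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
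On the cube $[-\frac12,\frac12]^3$ we have
\begin{align}
\sqrt2\,(x-yz)&\leq D &&\text{if } y,z\geq0,\label{eq:a}\\
\sqrt2\,(x+z)&\leq D &&\text{if } z\leq0,\label{eq:b}\\
1+x+y+z&\leq\sqrt3\,D &&\text{if } y,z\leq0.\label{eq:c}
\end{align}
Indeed, at points with coordinates in $\{0,\pm\frac12\}$ we have $D^2\geq1/2$, except that $D^2=0$ when $xyz=-1/8$. As $D^2$ is concave in each variable separately, it is nonnegative on the cube, and $D$ is also concave in each variable. The left sides are affine in each variable, so it suffices to check each inequality at the corners of its box. At the corners with $D=0$, the left side is at most $0$. At the other corners, it is at most $1/\sqrt2$ in \eqref{eq:a} and \eqref{eq:b}, and at most $1$ in \eqref{eq:c}, apart from $(\frac12,0,0)$, where \eqref{eq:c} is an equality.

If neither $AB$ nor $AC$ is short, then $\sigma=0$. By \eqref{eq:c}, $\cot\frac S2\leq\sqrt3$, so $S\geq\pi/3>\ell(0)$.

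Otherwise, $\sigma$ is an angle or a base angle of the triangle. If $\sigma\geq\alpha$, then $S\geq\Delta\geq\ell(\sigma)$ by (ii). If $\beta\leq\sigma\leq\alpha$, then $S\geq m(\sigma)\geq\ell(\sigma)$ by \eqref{eq:m} and concavity, because $m(\beta)>\ell(\beta)$ and $m(\alpha)=\ell(\alpha)$.

If both sides are short, nothing is left to prove: $\sigma=\angle A$, and \eqref{eq:a} gives $\cot\sigma\leq1/\sqrt2$, that is, $\sigma\geq\beta$.

Finally, let only $AC$ be short, so that $z<0$ and $\sigma=\varphi_B$, and let $\sigma<\beta$. By \eqref{eq:base} and \eqref{eq:b},
$$\cot\frac S2-\tan\sigma=\frac{2(x+z)}D\leq\sqrt2,$$
so $S\geq g(\sigma)$, where $g(s)=2\arccot(\sqrt2+\tan s)$. We have $g(\beta)=\pi-2\alpha>\ell(\beta)$. With $t=\tan s$, the Cauchy--Schwarz inequality $(\sqrt2+t)^2\leq3(1+t^2)$ gives
$$g'(s)=-\frac{2(1+t^2)}{1+(\sqrt2+t)^2}\leq-\frac12<\ell'(s).$$
Hence $g>\ell$ on $(-\pi/2,\beta]$, and $S\geq\ell(\sigma)$. This proves (iii) and Theorem \ref{thm:kiss}.
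\end{proof}

\begin{remark}
The long edges have to be discarded, since the estimate $S\geq\ell(\angle A)$ is false. If $x=y=1/2$ and $z$ decreases to $-1/3$, then $S\to\Delta$ and $\angle A\to\alpha/2$, whereas $\sigma\to\alpha$. The coefficient $2/5$ in $\ell$ is the simplest fraction between $(4\pi-22\Delta)/(2\Delta)=0.397\ldots$, required by the final count, and $(\pi/3-\Delta)/\alpha=0.402\ldots$, allowed by \eqref{eq:c}. No calculator is needed for \eqref{eq:num}. By Proposition \ref{prop:trig}, $\Delta=2\arctan(\sqrt2/5)$, and four terms of the arctangent series give $0.5512<\Delta<0.5514$, which implies all three comparisons.
\end{remark}

\end{document}
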